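# Counting states with momentum space topology: an index theorem and a classification of propagators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an index theorem for Euclidean propagators, bosonic or fermionic, with any number of mixing fields and with logarithmic tails. It identifies explicit momentum space invariants with the numbers of positive- and negative-norm states by which a propagator exceeds its self-energy. No analytic continuation is assumed. For a single flavor with finitely many states of one sign we find a complete set of invariants. In particular, Dirac propagators with $\kappa$ negative-norm states form exactly $2(\kappa+1)^2$ classes. We also evaluate the contour invariant $\mathcal N_\Gamma$ of Canfora et al. A nonzero value forces a violation of reflection positivity, but a jump need not change the state content.

## I. Introduction

Winding numbers of Green functions distinguish phases of condensed matter, and the same idea has been used to classify relativistic fermionic vacua [1]. Canfora, Dudal, Giacomini, Justo, Pais and Rosa [2] extended it to a contour integral $\mathcal N_\Gamma$, which responds to complex poles and also applies to bosons. Their construction takes the analytic structure of the mass function as input. They left open both its relation to the winding number of Hayashi and Kondo [3] and a rigorous interpretation in terms of reflection positivity [4] and confinement.

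The general results on positivity are qualitative. Complex singularities violate it [5]. A rational propagator is reflection positive precisely when its poles are real and simple with positive residues, as shown for scalars in [6] and recently for fermions in [7]. For rational functions one can also count the states, by the inertia formula for finite-rank Hankel operators [8], and Brockett [9] classified real rational functions of fixed degree by their Cauchy index. Neither result covers branch cuts or logarithms.

We obtain two results that do cover them, from Euclidean input alone. Theorem 1 gives topological invariants for matrix propagators of either statistics and proves which states they count. It allows complex cuts, spectral functions of varying sign, and propagators with no continuation at all. Theorem 2 gives a complete classification for one flavor when the states of one sign are finite in number. There, the analytic structure is derived rather than assumed.

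The tools come from operator theory. The pairing argument in Theorem 1 is that of two projections [10], familiar for Hankel operators with unitary symbols [11], and related half-circle winding numbers occur for Toeplitz-plus-Hankel operators [12]. Theorem 2 uses the generalized Nevanlinna functions of Krein and Langer [13] and their factorization [14]. To our knowledge, the signed index formula and the classification are new.

Section II fixes the notation and Section III evaluates $\mathcal N_\Gamma$. Section IV contains the two theorems, Section V applies them to quarks and gluons, and Section VI concludes.

## II. The known momentum space invariants

Consider $N$ Dirac flavors with inverse propagator $S^{-1}=i\gamma\cdot p\,V(p^2)+B(p^2)$, where $V$ and $B$ are Hermitian $N\times N$ matrices. For one flavor, $V=1/Z$ and $B=\mathcal M/Z$. We put $w=-ip$, so that Euclidean momenta fill the imaginary axis, and define

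$$
s(w)=\big[B(-w^2)-wV(-w^2)\big]^{-1},\qquad s(\bar w)=s(w)^\dagger. \tag{1}
$$

We call the propagator *regular* if $s$ is continuous and invertible on the imaginary axis and, for some real $\gamma$, the matrix $-w(\ln|w|)^\gamma s(w)$ has a positive definite limit at infinity. The signature of $s(0)$ is denoted by $\sigma$.

The standard invariant is $\mathcal N_3\propto\mathrm{Tr}\int_{p_0=0}\gamma_5\gamma_0\,(S\,dS^{-1})^3$, normalized to $1$ for a free fermion of positive mass [1,2]. The Appendix reduces it to

$$
\mathcal N_3=-\frac1\pi\Big[\arg\det s(-ip)\Big]_{p=-\infty}^{p=+\infty}, \tag{2}
$$

a winding number of the type studied in [15]. We use Eq. (2) as the definition when $s$ is merely continuous.

The invariant of [2] is

$$
\mathcal N_\Gamma=\frac2\pi\oint_\Gamma dz\,\sqrt z\;\frac{\mathcal M-2z\,\partial_z\mathcal M}{(z+\mathcal M^2)^2}, \tag{3}
$$

where $\Gamma$ surrounds the upper half of the $z=p^2$ plane counterclockwise. For a boson, $\mathcal M$ is defined by $D=Z/(p^2+\mathcal M^2)$. Whenever we use Eq. (3), we assume that $\mathcal M$ is meromorphic inside $\Gamma$ and that $z+\mathcal M^2$ has finitely many zeros there.

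## III. The fermionic case: what the contour invariant counts

Let $N_>$ be the number of non-real zeros minus the number of non-real poles of $s$ in $\mathrm{Re}\,w>0$, and let $N_<$ be the same number for $\mathrm{Re}\,w<0$. These are the winding numbers of [3], taken in each half-plane separately.

**Proposition 1.** *Let $n_\pm$ be the number of zeros of $\mathcal M\pm i\sqrt z$ inside $\Gamma$. Then $\mathcal N_\Gamma=2(n_+-n_-)$. If $s$ describes one Dirac flavor and is meromorphic off the real axis, with finitely many zeros and poles there, then*

$$
\mathcal N_\Gamma=N_<-N_>. \tag{4}
$$

*Proof.* With $u=\mathcal M/\sqrt z$, Eq. (3) becomes $-\frac4\pi\oint du/(1+u^2)^2$. This one-form has residues $\mp i/4$ at $u=\pm i$ and is regular elsewhere, including $u=\infty$. The first claim follows.

The map $w=-i\sqrt z$ sends the interior of $\Gamma$ to the fourth quadrant. There, $n_+-n_-$ is the number of poles minus zeros of
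$$\frac{\mathcal M+w}{\mathcal M-w}=\frac{s(w)}{s(-w)}.$$
Non-real zeros and poles come in conjugate pairs, which gives Eq. (4). ∎

Thus $\mathcal N_\Gamma$ is the part of the Hayashi–Kondo count that is odd under $w\to-w$. Both counts lose track of a pair of poles when it reaches the real axis. We now construct quantities that do not.

## IV. Generalized topological invariants

Fix the momentum transverse to one Euclidean direction, and let $G(w)$ be an $N\times N$ matrix function on the imaginary axis with $G(\bar w)=G(w)^\dagger$. We call $G$ *admissible* if, for some real $a,b,\gamma$,

$$
F=\chi G,\qquad \chi(w)=w^a(1+w)^b\,[\ln(2+w)]^\gamma, \tag{5}
$$

extends to a continuous invertible function on the circle $i\mathbb R\cup\{\infty\}$. The weight $\chi$ absorbs the infrared power and the ultraviolet tail. A *deformation* is a continuous path of $(F,\gamma)$ at fixed $a,b$, with the uniform norm on $F$.

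The matrices $F(0)$ and $F(\infty)$ are Hermitian. Let $\sigma_0$ and $\sigma_\infty$ be their signatures, and define

$$
W=-\frac1{2\pi}\Big[\arg\det F(-ip)\Big]_{p=-\infty}^{p=+\infty},\qquad
I_\pm=\frac W2\pm\frac{\sigma_0-\sigma_\infty}{4}. \tag{6}
$$

To interpret these numbers, take test functions $g\in C_c^\infty((0,\infty),\mathbb C^N)$ with Laplace transforms $f(w)=\int g(t)e^{-wt}dt$. The Osterwalder–Schrader form and a positive reference norm are

$$
[f,f']=\int\frac{dp}{2\pi}\,f(\bar w)^\dagger G(w)f'(w),\qquad
\|f\|^2=\int\frac{dp}{2\pi}\,f^\dagger|G|f, \tag{7}
$$

where $|G|=(G^\dagger G)^{1/2}$. We keep only test functions of finite norm. In terms of the Schwinger function $C(t)=\int\frac{dp}{2\pi}e^{ipt}G$, the form is $\iint g(t)^\dagger C(t+t')g'(t')\,dt\,dt'$.

Let $\nu_\pm(G)$ be the supremum of the dimensions of subspaces on which $\pm[\cdot,\cdot]$ is positive definite. These are the numbers of positive-norm states and of negative-norm states, or *ghosts*. Reflection positivity requires $\nu_-=0$.

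On the completion of the test space we write $[f,f']=\langle f,A_Gf'\rangle$. We will see that $A_G$ is a compact self-adjoint contraction, so that $\nu_\pm$ count its positive and negative eigenvalues.

The same definitions apply to $\Sigma=-G^{-1}$, which is admissible with weight $1/\chi$. It differs from the self-energy by a polynomial, and polynomials do not contribute to $[\cdot,\cdot]$.

### A. Invariance under deformations and the index theorem

**Theorem 1.** *Let $G$ be admissible.*

*(a) The operators $A_G$ and $A_\Sigma$ are compact self-adjoint contractions. Every $\lambda$ with $0<|\lambda|<1$ has the same multiplicity in both.*

*(b) The multiplicity of $\pm1$ in $A_G$ minus its multiplicity in $A_\Sigma$ equals $I_\pm$. In particular,*

$$
\nu_\pm(G)=\nu_\pm(\Sigma)+I_\pm . \tag{8}
$$

*(c) At fixed $N,a,b$, the triple $(W,\sigma_0,\sigma_\infty)$ is a complete deformation invariant.*

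The theorem retains its content when both sides of Eq. (8) are infinite. Above any threshold $0<\lambda<1$, the operators $\pm A_G$ and $\pm A_\Sigma$ have finitely many eigenvalues, and the two counts differ by $I_\pm$.

We first remove the weight. Let $H^2$ be the Hardy space of the right half-plane.

**Lemma 1.** *The operator $A_G$ is unitarily equivalent to the operator $A_F$ obtained from Eq. (7) on $H^2$, with $F$ in place of $G$.*

*Proof.* Put $h=\chi^{1/2}$ and $f=h\varphi$. Since $h(\bar w)=\overline{h(w)}$, both expressions in Eq. (7) become those of $F$, evaluated on $\varphi$. The norm of $F$ is equivalent to the $L^2$ norm. It remains to show that the functions $\varphi$ form a dense subset of $H^2$, and we may do so componentwise.

The functions $w$, $1+w$ and $\ln(2+w)$ have positive real part in the half-plane, so $h^{\pm1}$ are outer. By Smirnov's theorem, $f/h\in L^2$ implies $f/h\in H^2$.

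The closure of these functions is invariant under multiplication by $e^{-wt}$ for $t\ge0$. By the Beurling–Lax theorem it equals $\theta H^2$ with $\theta$ inner. For a fixed large $n$, it contains $w^nf/h$ for every $g\in C_c^\infty$. As $w^n/h$ is outer, $\theta$ divides all such $f$. These are dense in $H^2$, so $\theta$ is constant. ∎

*Proof of Theorem 1.* By Lemma 1 we may work with $F$ and $-F^{-1}$.

*Step 1: the reflection.* Write $F=u|F|$ with $u$ unitary, so that $u(\bar w)=u(w)^\dagger$. On the space $\mathcal H=L^2(|F|\,dp/2\pi)$ the form is $\langle f,Jf'\rangle$, where

$$
(Jf)(w)=u(w)^\dagger f(\bar w),\qquad J=J^\dagger,\qquad J^2=1 .
$$

Let $U=H^2\subset\mathcal H$. With respect to $\mathcal H=U\oplus U^\perp$,

$$
J=\begin{pmatrix}A_F&X\\X^\dagger&A'\end{pmatrix}. \tag{9}
$$

In particular, $A_F$ is a self-adjoint contraction.

*Step 2: the lower block.* We have $[\varphi,f]=0$ for all $\varphi\in H^2$ if and only if $Ff\in H^2$. Therefore $JU^\perp=F^{-1}H^2$.

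Since $|F^{-1}|=u|F|^{-1}u^\dagger$, the map $\varphi\mapsto F^{-1}\varphi$ carries the norm and form of $F^{-1}$ to those of $F$. The operator $J$ also preserves the norm and the form. Hence $A'$ is unitarily equivalent to $A_{F^{-1}}$, that is, to $-A_\Sigma$.

*Step 3: pairing.* The identity $J^2=1$ gives

$$
XX^\dagger=1-A_F^2,\qquad X^\dagger X=1-A'^2,\qquad A_FX=-XA'.
$$

The polar part of $X$ therefore maps $\ker(1-A'^2)^\perp$ unitarily onto $\ker(1-A_F^2)^\perp$, and it intertwines $-A'$ with $A_F$. This proves the statement on multiplicities in (a).

*Step 4: compactness and model symbols.* Let $\zeta=(1-w)/(1+w)$. The functions $e_k=\sqrt2\,\zeta^k/(1+w)$, $k\ge0$, form an orthonormal basis of scalar $H^2$. For $F=\eta\zeta^{-n}$ with $\eta=\pm1$,

$$
[e_k,e_l]=\eta\,\delta_{k+l+1,\,n}. \tag{10}
$$

Laurent polynomials in $\zeta$ thus give forms of finite rank. They are uniformly dense among continuous symbols, which proves compactness.

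For $n\ge0$, the matrix (10) has the eigenvalue $\pm1$ with multiplicity
$$\frac n2\pm\eta\,\frac{1-(-1)^n}{4},$$
while the form of $-F^{-1}$ vanishes. For $n<0$ the roles are exchanged, and the same expression gives the difference of multiplicities. Here $W=n$, $\sigma_0=\eta$ and $\sigma_\infty=(-1)^n\eta$. So (b) holds for these symbols and for their direct sums.

*Step 5: deformation to a model.* A symbol $F$ is equivalent to a path in $GL_N(\mathbb C)$, parametrized by $p\in[0,\infty]$, with Hermitian endpoints. Along it, $\arg\det F$ changes by $-\pi W$. The invertible Hermitian matrices of given signature form a connected set, and the determinant detects $\pi_1(GL_N(\mathbb C))$. This proves (c).

The triple obeys $(-1)^W=\mathrm{sign}[\det F(0)\det F(\infty)]$. Every such triple is attained by some $\mathrm{diag}(\eta_i\zeta^{-n_i})$, so every $F$ can be deformed to a direct sum of models.

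*Step 6: stability.* Let $T$ and $H$ represent the norm and the form of $F$ on unweighted $H^2$. Then $A_F$ is unitarily equivalent to $T^{-1/2}HT^{-1/2}$, which is norm continuous in $F$. The same holds for $-F^{-1}$.

By (a), the difference in (b) equals the difference between the numbers of eigenvalues of $\pm A_G$ and $\pm A_\Sigma$ above any $\lambda\in(0,1)$. If $\lambda$ is not an eigenvalue, both numbers are locally constant in $F$. The difference is therefore a deformation invariant, and Steps 4 and 5 give its value. ∎

**Fermions.** At zero spatial momentum the reflection form is that of $\gamma_0S$. Its blocks with $\gamma_0=\pm1$ are, for each spin component,

$$
G_>(w)=s(w),\qquad G_<(w)=-s(-w).
$$

For a regular propagator, $G_>$ has $a=0$, $b=1$, $\sigma_0=\sigma$, $\sigma_\infty=-N$ and $W=(N+\mathcal N_3)/2$. Hence

$$
I_+(G_>)=\frac N2+\frac{\mathcal N_3+\sigma}4,\qquad I_-(G_>)=\frac{\mathcal N_3-\sigma}4 . \tag{11}
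$$

For $G_<$ one reverses the signs of $\mathcal N_3$ and $\sigma$. It follows that $\mathcal N_3\equiv\sigma \pmod 4$ and

$$
-4\,\nu_-(G_<)\le\mathcal N_3-\sigma\le4\,\nu_-(G_>). \tag{12}
$$

Without ghosts, $\mathcal N_3$ is fixed by the propagator at zero momentum, in analogy with the theorem of Wang and Zhang [16]. Equations (8) and (11) give the exact correction in an indefinite metric.

**Bosons.** Let $G=D(p^2)$ be continuous and positive definite for $p\neq0$. Suppose that it behaves as $(p^2)^k$ at the origin, with $k$ an integer, and as $p^{-2}(\ln p)^{-\gamma}$ at infinity, with positive definite coefficients. Then $a=-2k$, $b=2+2k$, $W=N(1+k)$, $\sigma_0=(-1)^kN$ and $\sigma_\infty=-N$. Hence

$$
I_+=N\big(1+\lfloor k/2\rfloor\big),\qquad I_-=N\lceil k/2\rceil . \tag{13}
$$

For a Gribov-type propagator, $k=1$, the known violation of positivity [17] is therefore enforced by the index $I_-=N$. We call a boson propagator *regular* if $k=0$.

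### B. A complete set of invariants

Any two regular scalar propagators are joined by the deformation $D_0^{1-\tau}D_1^\tau$. No quantity invariant under all Euclidean deformations can therefore count complex poles. A finer classification must restrict the deformations, and we do so by conserving the number of states of one sign.

From now on $N=1$ and propagators are regular. For a boson we set $s(w)=wD(-w^2)$, so that $G_>=G_<=s$. Since $s$ and $D$ have the same $F$, Lemma 1 gives $\nu_\pm(s)=\nu_\pm(D)$. Fix $\epsilon=\pm1$ and put

$$
\kappa_\gtrless=\nu_-(\epsilon G_\gtrless),\qquad \kappa=\kappa_>+\kappa_< .
$$

Thus $\kappa$ counts ghosts for $\epsilon=1$ and positive-norm states for $\epsilon=-1$. A *Nevanlinna function* is holomorphic in the upper half-plane, has nonnegative imaginary part there, and is extended to the lower half-plane by conjugation.

**Theorem 2.** *Let $\kappa<\infty$.*

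*(a) The function $s$ continues meromorphically to $\mathbb C\setminus\mathbb R$, and*

$$
\epsilon s=R\,s_0,\qquad R(w)=\frac{\prod_j(w-\beta_j)(w-\bar\beta_j)}{\prod_{i=1}^{\kappa}(w-\alpha_i)(w-\bar\alpha_i)}, \tag{14}
$$

*where $s_0$ is a Nevanlinna function and no $\alpha_i$ equals a $\beta_j$ or $\bar\beta_j$. Exactly $\kappa_\gtrless$ of the $\alpha_i$ have $\mathrm{Re}\,\alpha_i\gtrless0$. Moreover, $\epsilon\gamma\le0$.*

*(b) Two fermion propagators are joined by a deformation at constant $\kappa$ if and only if they have the same $(\kappa_>,\kappa_<,\mathcal N_3)$. For $\epsilon=1$, the values of $\mathcal N_3$ are all the odd integers from $-4\kappa_<-1$ to $4\kappa_>+1$, and there are $2(\kappa+1)^2$ classes. For $\epsilon=-1$ there are $2\kappa(\kappa+1)$ classes.*

*(c) Two boson propagators with the same $\kappa$ are joined by a deformation through boson propagators at constant $\kappa$.*

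The proof uses the class $\mathbf N_\kappa$. It consists of the functions $Q$, meromorphic off the real axis with $Q(\bar w)=\overline{Q(w)}$, whose kernel $(Q(w)-\overline{Q(w')})/(w-\bar w')$ has exactly $\kappa$ negative squares. We quote four facts.

- **(F1)** A holomorphic function on a subdomain of the upper half-plane whose kernel has $\kappa$ negative squares extends to an element of $\mathbf N_\kappa$ [13].
- **(F2)** A nonzero $Q$ belongs to $\mathbf N_\kappa$ if and only if $Q=RQ_0$, where $Q_0$ is Nevanlinna and $R$ is a quotient of products as in Eq. (14). The lists $(\alpha_i)$ and $(\beta_j)$ lie in the closed upper half-plane and have no common point, and the longer has length $\kappa$. The factorization is unique [14].
- **(F3)** A non-real $\alpha$ occurs as often as the order of the pole of $Q$ there. A real $\alpha$ occurs $n$ times, where $n\geq0$ is the least integer for which $(w-\alpha)^{2n+1}Q(w)$ has a finite nonpositive nontangential limit [18]. Adding a function bounded near $\alpha$ therefore preserves its multiplicity.
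- **(F4)** On a non-real ray from the origin, a nonzero Nevanlinna function obeys $c\min(|w|,|w|^{-1})\le|Q_0|\le c'\max(|w|,|w|^{-1})$. This follows from the integral representations of $Q_0$ and $-1/Q_0$.

*Proof of Theorem 2.*

*Step 1: continuation.* Since $s\in L^2(i\mathbb R)$, its Schwinger function $C$ is real and square integrable. Split $s=s_>+s_<$ according to the sign of $t$, with

$$
s_>(w)=\int_0^\infty C(t)e^{wt}dt,\qquad |s_>(w)|\le c\,|\mathrm{Re}\,w|^{-1/2}\quad(\mathrm{Re}\,w<0). \tag{15}
$$

Direct integration gives

$$
\frac{s_>(w)-\overline{s_>(w')}}{w-\bar w'}=\int_0^\infty\!\!\int_0^\infty e^{\bar w't}\,C(t+t')\,e^{wt'}\,dt\,dt'.
$$

The reflection form is continuous on $L^1\cap L^2(0,\infty)$ by Young's inequality. The test functions are dense in this space, and so is the span of the exponentials with $w$ in the second quadrant. The kernel of $\epsilon s_>$ thus has exactly $\kappa_>$ negative squares, and (F1) gives $\epsilon s_>\in\mathbf N_{\kappa_>}$.

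If $s_>\neq0$, factorize $\epsilon s_>$ by (F2). By (F4), it grows at least like $|w-\alpha|^{-1}$ on non-real rays toward each $\alpha$. If the $\beta$'s outnumbered the $\alpha$'s, it would grow at least like $|w|$ at infinity. The bound (15) therefore shows that there are exactly $\kappa_>$ points $\alpha$, all with positive real part.

The same argument applied to $G_<$ gives $\epsilon s_<\in\mathbf N_{\kappa_<}$, with $\kappa_<$ points $\alpha$ of negative real part. The sum $\epsilon s$ has at most $\kappa$ negative squares. Each summand is holomorphic near the $\alpha$'s of the other, so by (F3) the sum retains all $\kappa$ of them. This proves Eq. (14).

*Step 2: the points $\beta$.* No $\beta$ lies on the imaginary axis away from $0$, because $s\ne0$ there. Suppose that there are $\kappa-k_\infty$ of them. Along $w=iy$, $y\to\infty$,

$$
s_0\sim-\epsilon c\,w^{2k_\infty-1}(\ln y)^{-\gamma},\qquad c>0.
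$$

By (F4), $k_\infty\le1$. The condition $\mathrm{Im}\,s_0\ge0$ then gives $k_\infty=(1-\epsilon)/2$, and (F4) gives $\epsilon\gamma\le0$. This completes (a).

Let $k_0$ of the $\beta$'s lie at the origin. For a fermion, $s(0)\ne0$ and (F4) force $k_0=0$, and $s_0(i0)$ has the sign $\epsilon\sigma$. For a boson, $s_0\sim\epsilon c\,w^{1-2k_0}$ with $c>0$, which forces $k_0=(1-\epsilon)/2$. In the bosonic case $s$ is odd, so uniqueness in (F2) makes $R$ even and $s_0$ odd.

Let $\lambda_\gtrless$ count the $\beta$'s in the two open half-planes. We have shown that

$$
\lambda_>+\lambda_<=\kappa-k_\infty\ \ \text{(fermion)},\qquad
\lambda_>=\lambda_<=\kappa_>-k_\infty\ \ \text{(boson)}. \tag{16}
$$

*Step 3: a converse.* Suppose that a regular $s$ has the form (14), with no $\alpha$ on the imaginary axis. Restrict to test functions whose transform $f$ vanishes at $0$ and, with multiplicity, at the $\alpha$'s of the right half-plane. This subspace has finite codimension.

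The function $\Phi(w)=\overline{f(\bar w)}R(w)f(w)$ is holomorphic and rapidly decreasing in $\mathrm{Re}\,w\ge0$. It has a double zero at $0$ and is nonnegative for $w>0$. Insert the representation

$$
s_0(w)=c_0+c_1w+\int\Big(\frac1{x-w}-\frac x{1+x^2}\Big)d\mu(x),\qquad\mu\ge0 .
$$

The bracket is bounded by $(|p|+|p|^{-1})/(1+x^2)$, so Fubini's theorem applies. Closing the contour to the right gives
$$\epsilon[f,f]=\int_{x>0}\Phi\,d\mu\ge0.$$
Thus $\kappa_>$ is finite, and likewise $\kappa_<$. By Step 1 and uniqueness, they equal the numbers of $\alpha$'s on the two sides.

*Step 4: normal form.* Move the $\alpha$'s and the nonzero $\beta$'s slightly, so that they become distinct and non-real. Then move them within their quadrants, without collisions, to standard positions that depend only on $\kappa_\gtrless$ and $\lambda_\gtrless$. For a boson, move mirror images together.

Next replace $s_0$ by $s_0^{1-\tau}s_*^\tau$, $0\le\tau\le1$, where $s_*$ is given by the following table.

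| | $\epsilon=1$ | $\epsilon=-1$ |
|---|---|---|
| fermion | $1/(\sigma-w)$ | $w-\sigma$ |
| boson | $w/(1-w^2)$ | $w-1/w$ |

Both factors have arguments in $(0,\pi)$, so the interpolant is Nevanlinna. For bosons it is also odd.

By Step 2, the function $\ell=\ln(s_*/s_0)-\gamma\ln\ln(2+w)$ is continuous on $w=iy$, $y\in[0,\infty]$, and real at both ends. With the exponent $(1-\tau)\gamma$, the symbol is $Fe^{\tau\ell}$, so this path is a deformation. By Step 3, the numbers $\kappa_\gtrless$ remain constant throughout.

The endpoint is the rational function $\epsilon Rs_*$. For a boson it depends only on $\kappa$, by Eq. (16). This proves (c).

*Step 5: counting the classes.* For a fermion, Eq. (2) evaluated on the endpoint gives

$$
\mathcal N_3=2(\kappa_>-\kappa_<)-2(\lambda_>-\lambda_<)+\epsilon\sigma. \tag{17}
$$

The residue of $\mathcal N_3$ modulo $4$ determines $\sigma$. Equations (16) and (17) then determine $\lambda_\gtrless$. Equal triples $(\kappa_>,\kappa_<,\mathcal N_3)$ therefore lead to the same endpoint.

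Conversely, $\mathcal N_3$ is a deformation invariant. The numbers $\kappa_>$ and $\kappa_<$ count negative eigenvalues of norm-continuous operators, so they are lower semicontinuous. If their sum is constant, each is constant.

Finally, every choice of $\sigma=\pm1$, $0\le\kappa_>\le\kappa$ and $0\le\lambda_>\le\kappa-k_\infty$ is realized by some $\epsilon Rs_*$. This gives the stated values of $\mathcal N_3$ and the numbers of classes. ∎

We can now place $\mathcal N_\Gamma$ within the classification.

**Corollary 1.** *For a regular fermion, $|\mathcal N_\Gamma|\le4\kappa$, and for $\epsilon=1$ this bound is sharp. For a regular boson with constant $Z$, $|\mathcal N_\Gamma|\le2\min(\nu_+,\nu_-)$. In both cases $\mathcal N_\Gamma\ne0$ implies a violation of reflection positivity.*

*In each fermionic class, $\mathcal N_\Gamma=\mathcal N_3-\epsilon\sigma$ on a dense subset. Every class, fermionic or bosonic, also contains propagators with no non-real poles or zeros.*

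*Proof.* The bounds are trivial for infinite $\kappa$. Otherwise, the non-real poles and zeros of $s$ are those of $R$, and there are at most $2\kappa$ of each. Equation (4) gives the fermionic bound. It is attained with non-real $\alpha$'s all on the right and non-real $\beta$'s all on the left. For a boson, $n_++n_-$ is the number of pairs of complex poles of $D$, which is at most $\kappa_>$.

If no $\alpha$ or $\beta$ is real, then $N_\gtrless=2(\lambda_\gtrless-\kappa_\gtrless)$, and Eqs. (4) and (17) give $\mathcal N_\Gamma=\mathcal N_3-\epsilon\sigma$. Moving all these points to the real axis instead removes every non-real pole and zero. ∎

Generically, then, the fermionic $\mathcal N_\Gamma$ is a function of $\mathcal N_3$. The information beyond $\mathcal N_3$ is carried by $\kappa_>$ and $\kappa_<$.

## V. Applications

### A. A quark propagator fitted to lattice data

Take $Z=1$ and $\mathcal M=M^3/(p^2+m^2)+\mu$ with positive parameters, as in [2,19]. Then $\mathcal N_3=\sigma=1$ and $\Sigma_\gtrless=w\mp\mathcal M$. For $t>0$, the Schwinger functions of $\Sigma_\gtrless$ are $\mp(M^3/2m)e^{-mt}$. Equations (8) and (11) give

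$$
(\nu_+,\nu_-)(G_>)=(1,1),\qquad(\nu_+,\nu_-)(G_<)=(1,0).
$$

For $\epsilon=1$, all positive parameter values therefore belong to the single class $(\kappa_>,\kappa_<,\mathcal N_3)=(1,0,1)$.

In contrast, $\mathcal N_\Gamma$ jumps inside this region. The poles solve $(w-\mu)(m^2-w^2)=M^3$, and the two on the right are non-real exactly when

$$
M^3>M_c^3=\max_{w>0}\,(w-\mu)(m^2-w^2).
$$

Thus $\mathcal N_\Gamma=2$ above $M_c^3$ and $\mathcal N_\Gamma=0$ below it. The central values $\mu=0.014$ GeV and $m^2=0.639$ GeV$^2$ of [19] give $M_c^3\simeq0.191$ GeV$^3$. This lies within the quoted error of $M^3=0.1960(84)$ GeV$^3$. The fit determines the class, but it does not reliably determine $\mathcal N_\Gamma$.

Below $M_c^3$, the signature $(1,1)$ forces the two real poles to have residues of opposite sign. The same pattern has recently been reported in solutions of the quark gap equation [20].

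### B. Gluon propagators fitted to lattice data

The finite-temperature fits of [21] have the form

$$
D=\frac{c\,(1+dp^2)}{(p^2+r^2)^2+b^2},
$$

where $p$ is a spatial momentum, so that the reflection is spatial. Up to a polynomial,

$$
\Sigma=-\frac{K}{p^2+1/d},\qquad K=\frac{(r^2-1/d)^2+b^2}{cd}.
$$

Every entry of Table II of [21] has $c,d>0$ and $dr^2<1$, so $K>0$. By Eqs. (8) and (13), $(\nu_+,\nu_-)=(1,1)$ at every listed temperature from $0.65\,T_c$ to $2.97\,T_c$. By Theorem 2(c), all these fits lie in one class.

The jump of $\mathcal N_\Gamma$ found in [2] between $1.20\,T_c$ and $1.48\,T_c$ records the splitting of a double pole. The number of states of each sign is the same on both sides.

The theorems also apply beyond rational fits. Suppose that a regular propagator satisfies

$$
\frac1{D(p^2)}=c_0+c_1p^2+(p^2-q^2)^2\int_{(0,\infty)}\frac{d\rho(x)}{x+p^2},\qquad\rho\ge0, \tag{18}
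$$

with a subtraction point $q^2\ge0$. This sign of the discontinuity is the one found at one loop in massive Yang–Mills theory [3]. Up to a polynomial, the integrand is $(x+q^2)^2/(x+p^2)$, whose reflection form is nonnegative. Hence $\nu_+(\Sigma)=0$ and $\nu_+(D)=1$.

An example is $1/D=m^2+p^2[\ln(1+p^2/\Lambda^2)]^{13/22}$, which has the Yang–Mills ultraviolet exponent. It satisfies Eq. (18) because $z^{-1}[\ln(1+z)]^\gamma$ is a Stieltjes function for $0<\gamma\le1$ [22]. Since $\gamma>0$, Theorem 2(a) gives $\nu_-=\infty$. This conclusion holds for every regular propagator with $\gamma>0$, and is a version of the Oehme–Zimmermann argument [23] that assumes no spectral representation.

With $\epsilon=-1$, the propagators (18) and the rational fits belong to the same class, $\nu_+=1$. Every member has at most one pair of complex poles. Moreover, no $2\times2$ Gram matrix of the reflection form can be positive definite. Concentrating test functions at $t/2$ and $t/2+\delta$ gives

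$$
C(t)\,C(t+2\delta)\le C(t+\delta)^2\qquad\text{whenever }C(t)>0 .
$$

The effective mass $\delta^{-1}\ln[C(t)/C(t+\delta)]$ therefore cannot decrease from one time step to the next while $C$ remains positive. A rising effective gluon mass was observed on the lattice by Mandula and Ogilvie [24]. The inequality gives a direct Euclidean test of the class $\nu_+=1$.

## VI. Conclusions

The invariants $I_\pm$ are defined from Euclidean data for bosons and fermions, including mixing and logarithmic tails. They count the states of each sign by which a propagator exceeds its self-energy. For one flavor with finitely many states of one sign, Theorem 2 lists all the classes at a fixed number of such states.

These results settle the relation of $\mathcal N_\Gamma$ to reflection positivity for regular propagators. A nonzero value implies the existence of ghosts, with a sharp bound on their number for fermions, while the converse fails. In the quark and gluon fits considered in [2], the jumps discussed above occur within a single class.

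We have not extended Theorem 2 to several flavors, or to propagators with infinitely many states of both signs. The numbers $I_\pm$ are unchanged by any variation of the gauge parameter that acts as a deformation in our sense, but we do not claim that $\nu_\pm$ are gauge independent. Nor do we claim that any of these numbers is an order parameter for confinement.

## Appendix: Reduction of $\mathcal N_3$ for several flavors

At $p_0=0$ write $S^{-1}=XP_++YP_-$, with $p=|\vec p\,|$, $X=B+ipV$, $Y=X^\dagger$ and $P_\pm=(1\pm\vec\gamma\cdot\hat p)/2$. Put $U=X^{-1}Y$. The radial and angular parts of $S\,dS^{-1}$ are

$$
\omega_r=(X^{-1}X'P_++Y^{-1}Y'P_-)\,dp,\qquad
\omega_a=\big[(1-U)P_++(U^{-1}-1)P_-\big]dP_+ .
$$

Since $dP_+\,P_\pm=P_\mp\,dP_+$, we have $\omega_a\wedge\omega_a=(U+U^{-1}-2)\,dP_+\wedge dP_+$. The Dirac traces of $\gamma_5\gamma_0P_\pm\,dP_+\wedge dP_+$ are opposite constant multiples of the area form of the sphere. After angular integration, the integrand of $\mathcal N_3$ is thus proportional to

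$$
\mathrm{tr}\big[(X^{-1}X'-Y^{-1}Y')(U+U^{-1}-2)\big]
=\frac d{dp}\Big[\mathrm{tr}(U^{-1}-U)-4i\arg\det X\Big].
$$

For a regular propagator $U(0)=1$ and $U(\infty)=-1$, so the first term does not contribute. Normalizing on the free fermion gives $\mathcal N_3=\frac2\pi[\arg\det X]_0^\infty$, which is Eq. (2).

## References

[1] H. So, Prog. Theor. Phys. **74**, 585 (1985); G. E. Volovik, arXiv:0912.0502; M. A. Zubkov and G. E. Volovik, arXiv:1201.4185.

[2] F. Canfora, D. Dudal, A. Giacomini, I. F. Justo, P. Pais and L. Rosa, arXiv:1907.07697.

[3] Y. Hayashi and K.-I. Kondo, arXiv:1812.03116; arXiv:2001.05987.

[4] K. Osterwalder and R. Schrader, Commun. Math. Phys. **31**, 83 (1973).

[5] Y. Hayashi and K.-I. Kondo, arXiv:2105.07487.

[6] F. Arici, D. Becker, C. Ripken, F. Saueressig and W. D. van Suijlekom, arXiv:1712.04308.

[7] C. Handrack and M. Salmhofer, arXiv:2608.10685.

[8] D. R. Yafaev, arXiv:1304.2677.

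[9] R. W. Brockett, IEEE Trans. Autom. Control **21**, 449 (1976).

[10] P. R. Halmos, Trans. Amer. Math. Soc. **144**, 381 (1969); J. Avron, R. Seiler and B. Simon, J. Funct. Anal. **120**, 220 (1994).

[11] V. V. Peller, *Hankel Operators and Their Applications* (Springer, 2003).

[12] E. L. Basor and T. Ehrhardt, arXiv:1110.0577; S. Roch and B. Silbermann, arXiv:1112.3140.

[13] M. G. Krein and H. Langer, Math. Nachr. **77**, 187 (1977); D. Alpay, A. Dijksma, J. Rovnyak and H. de Snoo, *Schur Functions, Operator Colligations, and Reproducing Kernel Pontryagin Spaces* (Birkhäuser, 1997).

[14] A. Dijksma, H. Langer, A. Luger and Yu. Shondin, Integr. Equ. Oper. Theory **36**, 121 (2000); V. Derkach, S. Hassi and H. de Snoo, Methods Funct. Anal. Topology **5**, 65 (1999).

[15] V. Gurarie, arXiv:1011.2273.

[16] Z. Wang and S.-C. Zhang, Phys. Rev. X **2**, 031008 (2012).

[17] D. Zwanziger, Nucl. Phys. B **364**, 127 (1991).

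[18] H. Langer, Oper. Theory Adv. Appl. **17**, 201 (1986).

[19] D. Dudal, M. S. Guimaraes, L. F. Palhares and S. P. Sorella, arXiv:1303.7134.

[20] R. Alkofer, M. N. Ferreira, A. S. Miramontes, J. M. Morgado and J. Papavassiliou, arXiv:2606.28212.

[21] R. Aouane, V. Bornyakov, E.-M. Ilgenfritz, V. Mitrjushkin, M. Müller-Preussker and A. Sternbeck, arXiv:1108.1735.

[22] R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions* (de Gruyter, 2012).

[23] R. Oehme and W. Zimmermann, Phys. Rev. D **21**, 471 (1980).

[24] J. E. Mandula and M. Ogilvie, Phys. Lett. B **185**, 127 (1987).
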